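\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{framed,xspace}

\newcommand{\Cluster}{\textup{\textsc{Scaling To Cluster}}\xspace}
\newcommand{\PiScaling}{\textup{$\Pi$-\textsc{Scaling}}\xspace}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\clo}{\mathsf{clo}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}
\newcommand{\eps}{\varepsilon}

\title{Disk Scaling to Cluster Graphs: Single-Exponential Time and the Limits of Kernelization}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Disk Scaling to Cluster Graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
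\keywords{Disk graphs, cluster graphs, graph modification, kernelization}

\begin{document}
\maketitle

\begin{abstract}
In \PiScaling, at most $k$ of $n$ unit disks may receive new radii from an interval $[\rmin,\rmax]$, and the resulting disk graph has to lie in the class $\Pi$. Depian and Sommer solved this problem for cluster graphs in $2^{\OO(k\log k)}\cdot n^{\OO(1)}$ time and asked whether it has a polynomial kernel.

We show that \Cluster: (1) can be solved in $2^{\OO(k)}\cdot n^{\OO(1)}$ time, (2) has no $2^{o(k)}$-time algorithm for any fixed rationals $\rmin<\rmax$, unless \textsc{Subset Sum} on $N$ numbers has a $2^{o(N)}$-time algorithm (both up to polynomial factors), and (3) has no polynomial kernel unless $\collapse$, although (4) every instance can be reduced to $(k+\rmax)^{\OO(1)}$ of its points. We also improve the running time for arbitrary polynomial-time recognizable classes from $2^{\OO(k^2)}\cdot n^{\OO(k)}$ to $n^{2k+\OO(1)}$.
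\end{abstract}

\section{Introduction}

A graph modification problem asks whether a few operations move a given graph into a target class $\Pi$. If the graph is the intersection graph of disks, such as the ranges of sensors, then it is natural to operate on the disks themselves. Fomin et al.~\cite{FGISZ} began the parameterized study of \emph{disk scaling}, where up to $k$ unit disks are given one common new radius. For shrinking to an edgeless or an acyclic graph, they obtained polynomial kernels and, for a fixed new radius, subexponential algorithms. Depian and Sommer~\cite{DS} let every scaled disk pick its own radius from an interval.

\begin{framed}
\noindent\PiScaling\\
\textbf{Input:} A set $\cS$ of $n$ points in the plane, reals $0<\rmin\le\rmax$, and a budget $k$.\\
\textbf{Question:} Can we give at most $k$ points a radius in $[\rmin,\rmax]$, and all others radius~$1$, so that the intersection graph of the closed disks lies in $\Pi$?
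\end{framed}

They gave a $2^{\OO(k^2)}\cdot n^{\OO(k)}$-time algorithm for every class that is recognizable in polynomial time. For cluster graphs, where the problem is called \Cluster, they proved $\mathsf{NP}$-hardness and gave a $2^{\OO(k\log k)}\cdot n^{\OO(1)}$-time algorithm. To our knowledge, these are the best bounds so far. They singled out the existence of a polynomial kernel for \Cluster as their main open question.

\subparagraph*{Our Contributions.}
We start by replacing the linear program that finds the radii in~\cite{DS} with a shortest-path computation. Together with a count of cells in a hyperplane arrangement, this solves \PiScaling in $n^{2k+\OO(1)}$ time (\Cref{thm:xp}).

Our main algorithmic result is that \Cluster can be solved in $2^{\OO(k)}\cdot n^{\OO(1)}$ time, with the radii being part of the input (\Cref{thm:main}). Apart from the linear program, the algorithm of~\cite{DS} pays $k^{\OO(k)}$ in two places. It guesses, for each scaled disk, a furthest unscaled neighbor and a closest unscaled non-neighbor among $k^{\OO(1)}$ candidates. We keep these two notions, but locate all such disks with $6k$ yes/no questions in total. It also tries all partitions of the scaled disks. We show that only $2^{\OO(k)}$ of them can occur.

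Next, we ask whether the exponent can be sublinear. For every fixed $\rmin<\rmax$, we reduce \textsc{Partition} with $N$ numbers to an instance with $\OO(N)$ points (\Cref{thm:partition}). We phrase this result as a reduction because the Exponential Time Hypothesis has recently been reported to fail; see~\cite{FS,KPSXZ,SH} and the references there. In particular, \textsc{Cluster Editing} is now subexponential in its budget~\cite{FS,KPSXZ}. By our reduction, the same for \Cluster would give a $2^{o(N)}$-time algorithm for \textsc{Subset Sum}, for which the best bound we know of is $\OO(2^{0.49N})$~\cite{OAI}. An exponent $\OO(k^{1-\gamma})$ would solve \textsc{3-Sat} with $m$ clauses in $2^{\OO(m^{1-\gamma})}$ time; bounds of this form are proposed in~\cite{SH} as the new benchmark.

Finally, we answer the kernelization question. \Cluster has no polynomial kernel unless $\collapse$, even for $\rmin=0.9$ (\Cref{thm:nokernel}). The proof uses large radii. For small radii, few points suffice: every instance can be reduced to $(k+\rmax)^{\OO(1)}$ of its points (\Cref{thm:partial}).

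\section{Preliminaries}

For a radius assignment $r\colon\cS\to\mathbb{R}_{>0}$, the \emph{disk graph} $G(\cS,r)$ has vertex set $\cS$ and an edge $pq$ whenever $\|p-q\|\le r(p)+r(q)$. We write $G$ for the graph in which all radii are~$1$. A \emph{cluster graph} is a graph whose components, the \emph{clusters}, are cliques. Equivalently, it has no induced path $P_3$ on three vertices.

\subparagraph*{Solutions and Anchors.}
We call $r$ \emph{$\cT$-admissible} if it takes values in $[\rmin,\rmax]$ on $\cT$ and equals $1$ elsewhere. If moreover $|\cT|\le k$ and $G(\cS,r)$ is a cluster graph, then $r$ is a \emph{solution} and $\cT$ is \emph{feasible}. The restriction of a solution to a subset of the points is again a solution. An \emph{anchor} is a set of $k+1$ points that are very close to each other; this is the heavy disk of~\cite{DS}. Every solution leaves a point of each anchor unscaled.

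\subparagraph*{Complexity.}
As in~\cite{DS}, algorithms run on a Real RAM that can compute distances, unless we say otherwise. Our reductions run on a Turing machine and output rational numbers. An \emph{OR-cross-composition} maps $t$ instances of a language, each of size at most $\nu$, in polynomial time to one instance of a parameterized problem. The parameter must be polynomial in $\nu+\log t$, and the output must be a yes-instance if and only if some input is. If the language is $\mathsf{NP}$-hard, then the parameterized problem has no polynomial kernel, nor any polynomial compression, unless $\collapse$~\cite{BJK}.

\section{A Faster General Framework}

The conditions on the radii involve two variables each, with unit coefficients. We solve them by the standard doubling technique for such systems~\cite{LM,Mine}.

\begin{lemma}\label{lem:radii}
Given $\cT\subseteq\cS$ and some pairs of points, each labeled as an edge or a non-edge, we can decide in polynomial time whether $G(\cS,r)$ agrees with the labels for some $\cT$-admissible~$r$. On a Turing machine with rational input, $2^{\OO(|\cT|)}$ times polynomial time suffices.
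\end{lemma}
\begin{proof}
Pairs outside $\cT$ are checked directly. Every other condition has the form $x_p+x_q\bowtie d$ with $p,q\in\cT$ and ${\bowtie}\in\{\le,<,\ge\}$, where $p=q$ for conditions on one radius. Replace it by $y_p-z_q\bowtie d$ and $y_q-z_p\bowtie d$. A solution $x$ gives the solution $(y,z)=(x,-x)$, and a solution $(y,z)$ gives $x=(y-z)/2$. The new system consists of difference constraints. It is feasible if and only if its constraint digraph has no negative cycle after we subtract an infinitesimal from the length of every strict arc. The Bellman--Ford algorithm decides this.

For rational input, each comparison asks for the sign of a signed sum of $\OO(|\cT|)$ square roots. After clearing denominators, this sum is an algebraic integer of degree $2^{\OO(|\cT|)}$ whose conjugates are at most exponential in a polynomial of the input size. If it is nonzero, then its norm has absolute value at least $1$. Hence $2^{\OO(|\cT|)}$ times polynomially many bits of precision reveal its sign.
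\end{proof}

\begin{theorem}\label{thm:xp}
If $\Pi$ is recognizable in polynomial time, then \PiScaling can be solved in $n^{2k+\OO(1)}$ time.
\end{theorem}
\begin{proof}
Fix $\cT$ with $|\cT|=j\ge1$. The at most $jn$ pairs meeting $\cT$ define hyperplanes in the space $\mathbb{R}^{\cT}$ of radii. Slightly increasing all $j$ radii keeps the graph and moves the radius vector into an open cell of their arrangement. So at most $\sum_{i\le j}\binom{jn}{i}\le(en)^j$ graphs arise. We list them by labeling one pair after another and discarding infeasible labelings with \Cref{lem:radii}. Every surviving labeling extends to a graph, so each graph costs polynomial time. In total we test at most $1+\sum_{1\le j\le k}\binom nj(en)^j=\OO(n^{2k})$ graphs for membership in $\Pi$.
\end{proof}

\section{A Single-Exponential Algorithm for \textsc{Scaling To Cluster}}

The algorithm first lists candidates for the set of scaled disks. For each candidate, it then lists the cluster graphs that can be realized.

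\subsection{Finding the Scaled Disks}

Let $\cT\subsetneq\cS$ be such that $G-\cT$ is a cluster graph, and let $p\in\cT$. Breaking ties by a fixed order of $\cS$, we define the \emph{probes} of $p$:
\begin{itemize}
\item $\near(p)$ is the point of $\cS\setminus\cT$ closest to $p$, and $K(p)$ denotes its cluster in $G-\cT$;
\item $\far(p)$ is the point of $K(p)$ furthest from $p$;
\item $\clo(p)$ is the point of $\cS\setminus(\cT\cup K(p))$ closest to $p$, if there is one.
\end{itemize}

\begin{lemma}\label{lem:sets}
In $2^{\OO(k)}\cdot n^{\OO(1)}$ time we can list at most $2^{6k}$ sets of size at most $k$, among which are all inclusion-minimal feasible sets.
\end{lemma}
\begin{proof}
Let $\cT^*$ be a minimal feasible set with solution $r^*$. We describe a deterministic procedure that finds $\cT^*$ by \emph{testing} points. To test $x$ means to ask whether $x\in\cT^*$, and to add $x$ to a set $\cT$ if so and to a set $F$ otherwise. Initially, $\cT=F=\emptyset$.
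\begin{enumerate}
\item While $G-\cT$ has an induced $P_3$, test its three vertices.
\item While some $p\in\cT$ has a probe outside $F$, test the first such probe in the order $\near(p)$, $\far(p)$, $\clo(p)$.
\end{enumerate}

\proofsubparagraph*{At most $6k$ tests are made.}
At most $k$ answers are positive. Every round of Step~1 has a positive answer, so this step has at most $2k$ negative ones. Consider $p\in\cT$ in Step~2. Points of $F$ never enter $\cT$, so $\near(p)$ stays fixed once it is in $F$. From then on, the sets from which $\far(p)$ and $\clo(p)$ are chosen only lose points outside $F$. Hence these probes also stay fixed once they are in $F$. Thus $p$ causes at most three negative answers.

\proofsubparagraph*{At the end, $\cT=\cT^*$.}
We have $\cT\subseteq\cT^*$ and may assume $\cT\neq\cS$. Let $r$ equal $r^*$ on $\cT$ and $1$ elsewhere, and put $H=G(\cS,r)$. By minimality, it suffices to show that $H$ is a cluster graph. As $r=r^*$ on $\cT\cup F$, the graph $H[\cT\cup F]$ is a cluster graph, and it contains all probes.

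Let $p\in\cT$ have a neighbor outside $\cT$. Then $p$ is adjacent to $\near(p)$, hence to $\far(p)$ and not to $\clo(p)$. All disks outside $\cT$ have radius $1$, so the neighbors of $p$ outside $\cT$ are exactly $K(p)$. Consequently, the vertices of a cluster $K$ of $G-\cT$ have the same closed neighborhood in $H$, and $K$ meets $F$ if it has a neighbor in $\cT$. An induced $P_3$ of $H$ contains at most one vertex of $K$. Such a vertex has a neighbor in $\cT$, so we can replace it by a vertex of $K\cap F$. This would produce an induced $P_3$ in $H[\cT\cup F]$, which is impossible.

To obtain the list, we run the procedure on each of the $2^{6k}$ answer sequences. We abort a run that needs more answers or reaches $|\cT|>k$.
\end{proof}

\subsection{Finding the Clusters}

We use the theorem of Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{ACNS}: for an absolute constant $c$, any $m$ points in general position carry at most $c^m$ crossing-free straight-line graphs.

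\begin{lemma}\label{lem:count}
For every $\cT\subseteq\cS$, at most $(2c)^{|\cT|}$ cluster graphs have the form $G(\cS,r)$ with a $\cT$-admissible $r$.
\end{lemma}
\begin{proof}
In such a graph, let $\cT_0$ be the set of points of $\cT$ that have no neighbor outside $\cT$. It is a union of clusters. Every other $p\in\cT$ lies in the cluster of $\near(p)$. So the graph is determined by $\cT_0$ and by the partition of $\cT_0$ into clusters.

Fix $\cT_0$ and consider a partition that occurs. The segment between two adjacent points is covered by their two disks. Hence segments from different clusters are disjoint. There are finitely many partitions, so one small perturbation of $\cT_0$ into general position preserves this disjointness for all of them. Now draw a spanning star in each cluster. The result is a crossing-free graph whose components are the clusters. Thus at most $c^{|\cT_0|}$ partitions occur.
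\end{proof}

\begin{theorem}\label{thm:main}
\Cluster can be solved in $2^{\OO(k)}\cdot n^{\OO(1)}$ time. For rational input, $2^{\OO(k)}$ times polynomial time suffices on a Turing machine.
\end{theorem}
\begin{proof}
Consider each set $\cT=\{p_1,\dots,p_j\}$ from \Cref{lem:sets} for which $G-\cT$ is a cluster graph. Let $\mathcal{H}_i$ be the set of cluster graphs on $(\cS\setminus\cT)\cup\{p_1,\dots,p_i\}$ that are realized by a $\{p_1,\dots,p_i\}$-admissible assignment. Then $\mathcal{H}_0=\{G-\cT\}$, and $\cT$ is feasible if and only if $\mathcal{H}_j\ne\emptyset$. Every graph in $\mathcal{H}_i$ arises from one in $\mathcal{H}_{i-1}$ by adding $p_i$ to a cluster or as an isolated vertex. We generate these at most $n\,|\mathcal{H}_{i-1}|$ candidates and filter them with \Cref{lem:radii}. By \Cref{lem:count}, $|\mathcal{H}_i|\le(2c)^k$ for all $i$. Outside \Cref{lem:radii}, the algorithm only needs to compare squared distances, which gives the second claim.
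\end{proof}

\section{Scaling to Cluster Graphs is as Hard as \textsc{Partition}}

An instance of \textsc{Partition} consists of positive integers $\omega_1,\dots,\omega_N$ with sum $2B$. It asks for a set $I\subseteq\{1,\dots,N\}$ with $\omega(I):=\sum_{i\in I}\omega_i=B$.

We build two mirror-symmetric \emph{tracks}. Along a track, pairs of disks that must intersect alternate with pairs that must not, so a number can be passed on in the radii. Every item is forced to open a shortcut on at least one track, and the shortcut changes this number by the weight of the item. Anchors at both ends limit the total change.

Fix rationals $0<\rmin<\rho<\rmax$. In this section we measure all lengths in units of $\rho$. A scaled disk may then take any radius close to $1$, an unscaled disk has radius $\upsilon=1/\rho$, and the smallest available radius is $\sigma=\min(1,\rmin)/\rho<1$. Points at distance at most $2\sigma$ are adjacent in every solution. Put $\tau=1+\sigma\in(1,2)$.

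\subsection{Constructing the Instance}

\subparagraph*{The Hook.}
Let $m=(0,0)$, $a=(-2,0)$, $b=(-\xi,\eta)$, and $c=(-\xi,\eta-2)$, where $\|b\|=\tau$. For $(\xi,\eta)=(\tau\sqrt3/2,\tau/2)$ we have $\eta<1$ and $\|c\|^2=\tau^2-2\tau+4\in(\tau^2,4)$. Moreover, both $b$ and $c$ make an angle of less than $60^\circ$ with the negative $x$-axis. We choose a nearby rational point $b$ with $\|b\|=\tau$ that retains these inequalities and for which $h:=3-\eta$ differs from $\upsilon$.

Let $\Gamma$ consist of the arc of the circle $\|z\|=\tau$ that leads from $b$ across the negative $x$-axis to the ray through $c$, together with the radial segments from this arc to $a$ and to $c$. Any two points of $\Gamma$ other than the pair $b,c$ have distance less than $2$. For points on the segment to $a$, this holds because the angle at $m$ is below $60^\circ$ and both norms are at most $2$. For the other pairs, it follows by comparing angles and norms with those of $b,c$ in the law of cosines. Also, $\Gamma\subseteq[-2,0)\times[\eta-2,1)$, where only $a$ is on the left side and only $c$ is on the bottom side.

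The \emph{hook} consists of $a,b,c$ and finitely many rational \emph{fillers} $z$ with $\tau<\|z\|<2$ that connect them in steps of length at most $\sigma$. We take the fillers so close to $\Gamma\setminus\{a,b,c\}$ that the statements of the previous paragraph hold for the hook. The point $m$ is not part of the hook.

\subparagraph*{The Tracks.}
The upper track has \emph{vertices} $q_1,\dots,q_{10N}$. For $i=1,\dots,N$, the vertices $q_{10i-9},\dots,q_{10i}$ are obtained by adding $(12i,0)$ to
\[
(-6,0),\ (-4,0),\ (-4,2),\ (-4,4),\ (-2,4),\ (0,4),\ (2,4),\ (2,2),\ (2,0),\ (4,0).
\]
They form an induced path in the lattice $(2\mathbb{Z})^2$. The $j$th \emph{rod} consists of $q_{2j-1}$, $q_{2j}$, and evenly spaced fillers between them, again in steps of length at most $\sigma$. Write $p_i=q_{10i-8}=(12i-4,0)$ and $p_i'=q_{10i-1}=(12i+2,0)$. For each $i$, we add a copy of the hook and of $m$, translated by $(12i,0)$, with points $a_i,b_i,c_i,m_i$. The lower track is the mirror image of all this in the line $y=-h$, and we mark its points by bars. The coordinates and the properties of the hook give the following.

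\begin{observation}\label{obs:tight}
The \emph{tight} pairs $q_jq_{j+1}$, $p_ia_i$, $a_im_i$, $m_ip_i'$, $b_ic_i$, $c_i\bar c_i$ and their mirror images have distance $2$. Any other pair has distance less than $2$ if it lies in one rod, or in one hook together with its copy of $m$, and distance greater than $2$ otherwise. Every point other than $b_i$ has distance greater than $\tau$ from $m_i$.
\end{observation}

The layout is periodic. So there is a rational $\eps>0$, independent of $N$, such that all inequalities in \Cref{obs:tight} hold with margin $5\eps$, all radii in $[1-2\eps,1+2\eps]$ are available, and $10\eps<\min(\sigma,|h-\upsilon|)$.

\subparagraph*{The Complete Reduction.}
Let $\lambda=\eps/(2B+1)$ and $w_i=\lambda\omega_i$. We move $a_i$ and $\bar a_i$ to the left by $w_i/2$. The budget $k$ is the number of points placed so far. Finally, we place two anchors on the $x$-axis and add their mirror images. The points of the first lie left of $q_1$, at distances in $\upsilon+1+(0,\lambda/3]$ from it. The points of the second lie right of $q_{10N}$, at distances in $\upsilon+1+\lambda B+(\lambda/3,2\lambda/3]$ from it.

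\subsection{Correctness of the Reduction}

In a solution, each rod and each hook lies within one cluster. Let $\ell$ and $\ell'$ be unscaled points of the left and the right anchor of the upper track. They are not adjacent. We first show that large radii do not help. By symmetry, the lemma also holds for the lower track.

\begin{lemma}\label{lem:rigid}
In every solution $r$, a cluster that contains a rod of the upper track contains no other rod of this track and none of $\ell,\ell',a_1,\dots,a_N$. Moreover, $a_i$ and $\bar a_i$ lie in different clusters.
\end{lemma}
\begin{proof}
We show $r(q_{2j})>1-\eps$ by induction on $j$. Let $Z$ be the cluster of $q_{2j}$. If $\ell\in Z$, then even $r(q_{2j})>3$. Otherwise, let $q_{2i-1}$ be the first vertex of the track in $Z$. It is not adjacent to $\ell$ (if $i=1$) or to $q_{2i-2}$ (if $i>1$), so its radius is less than $1+\eps$. It is adjacent to $q_{2j}$, which is at distance at least $2$, and the claim follows. Arguing from the right end gives $r(q_{2j-1})>1-\eps$ in the same way.

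Now let $Z$ contain a rod. If $\ell\notin Z$, then the first track vertex in $Z$ has radius less than $1+\eps$. If $\ell'\notin Z$, then the same holds for the last one. If $\ell\in Z$, then the last one has radius greater than $3$, which forces $\ell'\in Z$, a contradiction. Symmetrically, $\ell'\notin Z$. So the first and the last track vertex in $Z$ have distance less than $2+2\eps<2\sqrt2$. They are therefore consecutive, and $Z$ contains only one rod. In particular, all track vertices have radii in $(1-\eps,1+\eps)$.

Suppose that $a_i$ shares a cluster with a rod. If this rod does not contain $p_i$, then $r(a_i)\ge2\sqrt2-1-2\eps$, and $a_i$ is adjacent to $p_i$. If it contains $p_i$, then $a_i$ reaches its other end, so $r(a_i)\ge3-2\eps$, and $a_i$ is adjacent to $(12i-4,2)$. In both cases one cluster contains two rods, which is impossible. Hence $a_i$ is not adjacent to $p_i$, and $r(a_i)<1+\eps$. The same bound holds for $\bar a_i$, and $\|a_i-\bar a_i\|=2h>4$.
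\end{proof}

\begin{theorem}\label{thm:partition}
For all fixed rationals $0<\rmin<\rmax$, there is a polynomial-time reduction from \textup{\textsc{Partition}} with $N$ numbers to \Cluster with $k\le n=\OO(N)$.
\end{theorem}
\begin{proof}
We have $k=\OO(N)$ and $n=k+4(k+1)$, and all coordinates can be chosen as rationals of polynomial length.

\proofsubparagraph*{($\Rightarrow$)}
Let $\omega(I)=B$. We describe the radii on the upper track. The lower track is treated in the same way with the complement of $I$. Put $\delta=\lambda/(15N)$ and $\mu_j=(j-1)\delta+\sum_{i\in I,\,5i\le j}w_i$. Anchors stay unscaled and fillers get radius $1$. Further, let
\[
r(q_{2j-1})=1-\mu_j,\qquad r(q_{2j})=1+\mu_j,\qquad r(a_i)=1-\mu_{5i-4}-w_i/2-\delta,
\]
\[
\bigl(r(b_i),r(c_i),r(m_i)\bigr)=
\begin{cases}
(1+2\delta,\ 1-2\delta,\ 1+\mu_{5i-4}+w_i+\delta)&\text{if } i\in I,\\
(1-\delta,\ 1+\delta,\ \sigma)&\text{if } i\notin I.
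\end{cases}
\]
Each of these radii is $\sigma$ or within $2\eps$ of $1$. For $i\notin I$, the point $m_i$ is isolated because $r(b_i)+\sigma<\tau$. By \Cref{obs:tight} and the choice of $\eps$, it remains to check the tight pairs and the anchors.

The two ends of a rod are tangent. So are $b_i,c_i$, and so are $a_i,m_i$ for $i\in I$. Consecutive rods are disjoint because $\mu_j$ increases strictly. The pairs $p_ia_i$ and $c_i\bar c_i$ miss each other by $\delta$. For $i\in I$, the pair $m_ip_i'$ misses by $3\delta$, since $\mu_{5i}=\mu_{5i-4}+4\delta+w_i$. As $\mu_1=0$ and $\mu_{5N}<\lambda B+\lambda/3$, vertical lines separate the anchor disks from all other disks. Each anchor is a clique. Since $|h-\upsilon|>10\eps$, an anchor and its mirror image are either completely adjacent or not adjacent at all. Thus we obtain a cluster graph.

\proofsubparagraph*{($\Leftarrow$)}
Let $r$ be a solution. Let $I$ be the set of those $i$ for which $m_i$ is in the cluster of $a_i$, and define $\bar I$ likewise for the lower track. By \Cref{lem:rigid}, $r(c_i)+r(\bar c_i)<2$. Since $r(b_i)+r(c_i)\ge2$ and $r(\bar b_i)+r(\bar c_i)\ge2$, one of $b_i,\bar b_i$ has radius greater than $1$. It is then adjacent to its copy of $m$, whose radius is at least $\sigma$. Hence $I\cup\bar I=\{1,\dots,N\}$.

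Again by \Cref{lem:rigid}, $r(q_{2j+1})<2-r(q_{2j})\le r(q_{2j-1})$. So the radii of the vertices with odd index decrease along the track. For $i\in I$, the shortcut through $a_i$ and $m_i$ gives the stronger bound
\[
r(q_{10i-1})<2-r(m_i)\le r(a_i)-w_i/2<2-r(p_i)-w_i\le r(q_{10i-9})-w_i .
\]
The anchors give $r(q_1)<1+\lambda/3$ and $r(q_{10N-1})\ge2-r(q_{10N})>1-\lambda B-2\lambda/3$. Together, $\omega(I)<B+1$. Likewise $\omega(\bar I)<B+1$, and therefore $\omega(I)=B$.
\end{proof}

The textbook reductions map \textsc{3-Sat} with $m$ clauses to \textsc{Subset Sum} with $\OO(m)$ numbers, and \textsc{Subset Sum} to \textsc{Partition} with two more numbers; see also~\cite{JLL}. In the following consequence, we omit factors that are polynomial in the input size.

\begin{corollary}
Fix rationals $0<\rmin<\rmax$ and $0<\gamma<1$. If \Cluster can be solved in $2^{o(k)}$ time, then \textup{\textsc{Subset Sum}} on $N$ numbers can be solved in $2^{o(N)}$ time. If it can be solved in $2^{\OO(k^{1-\gamma})}$ time, then \textup{\textsc{3-Sat}} with $m$ clauses can be solved in $2^{\OO(m^{1-\gamma})}$ time.
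\end{corollary}

\section{\textsc{Scaling To Cluster} Has No Polynomial Kernel}

We construct a unit disk graph that is a cluster graph except at one place. Repairing this place starts a chain reaction, which descends a binary tree and activates one of $t$ formulas. Selecting an instance at logarithmic cost is a known strategy, used for example by Kratsch and Wahlstr\"om~\cite{KW}. In the plane, however, the tree has edges of length $t^{\Omega(1)}$. We therefore need a gadget that consists of unit disks when unused and bridges a long distance with few scaled disks when used. Throughout, $\rmin=0.9$.

\subsection{Plans}

A \emph{plan} is a crossing-free drawing of a directed graph with integer nodes and axis-parallel edges. Its \emph{root} is at the origin and has a single edge, which leaves to the right. Every other node has a positive $x$-coordinate, is reachable from the root, and has one of three types:
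\begin{itemize}
\item a \emph{fork} has one incoming edge and up to three outgoing edges;
\item a \emph{choice} has one incoming edge, two outgoing \emph{side} edges perpendicular to it, and possibly an outgoing \emph{straight} edge;
\item a \emph{conflict} has two incoming edges from opposite directions and no outgoing edge.
\end{itemize}
A \emph{run} starts with the root edge. It continues at a fork along all outgoing edges, and at a choice along exactly one side edge and the straight edge, if present. A run is \emph{good} if it does not contain both edges of a conflict.

For a point $z$ on an edge, let $d(z)$ be its distance to the nearer end of this edge. A plan is \emph{roomy} if, for all such $z$, the open disk of radius $d(z)$ around $z$ meets no other edge and lies in the half-plane $x>0$. A plan whose edges all have length $1$ is roomy. A plan has \emph{size} $W$ if it lies in $[0,W]\times[-W,W]$.

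We start from \textsc{Planar Monotone Rectilinear 3-Sat}, which is $\mathsf{NP}$-hard~\cite{BK}. Here the formula comes with a crossing-free drawing. Variables are disjoint segments on the $x$-axis, and a clause is a horizontal segment with up to three vertical \emph{legs} to its variables. Clauses above the axis have only positive literals, and clauses below have only negative ones. By doubling legs, we may assume that each clause has exactly three.

\begin{lemma}\label{lem:plan}
From $t$ such formulas of size at most $\nu$, we can compute in polynomial time a roomy plan of size $(t\nu)^{\OO(1)}$ that has a good run if and only if some formula is satisfiable. Every run has $\nu^{\OO(1)}+\OO(\log t)$ edges.
\end{lemma}
\begin{proof}
First consider one formula. Draw it on a sufficiently fine grid of polynomial size, to the right of the origin. A path leads from the root along the $x$-axis and has a choice at the left end of every variable. The upper side edge, which stands for \emph{false}, goes to height $1$. From there, a path of forks follows the variable and branches into its upper legs. The lower side edge stands for \emph{true} and leads to the lower legs in the same way. So a leg belongs to a run exactly if its literal is false.

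In a clause, the middle leg ends in a choice without a straight edge. Its two side edges follow the clause segment outwards, the two outer legs turn inwards, and they meet in two conflicts. A run can avoid both conflicts if and only if it misses one of the three legs. Hence a good run exists if and only if the formula is satisfiable. We subdivide all edges by forks into edges of length $1$.

Now repeat formulas until $t$ is a power of two, and combine the plans in pairs for $\log t$ rounds. To combine two roomy plans of size $W$, draw a new root edge to a choice at $(2W,0)$, with side edges to $(2W,\pm W)$. At these two points, attach the given plans, rotated so that they point away from the $x$-axis. Their roots become forks. The result has size $3W$.

It is also roomy. The disks belonging to the upper plan lie in $y>W$, where there are no other edges. They lie in $x>0$ because their centers have $x\ge W$ and their radii are at most $W$. The lower plan is symmetric. The disks of the new root edge lie in $(0,2W)\times(-W,W)$, and those of the side edges lie in $0<|y|<W$ and $x>0$. Finally, a run consists of $2\log t$ new edges and a run for one formula.
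\end{proof}

\subsection{A Key Gadget: The Relay}

A \emph{relay} has a parameter $L$ with $L=4$ or $L>6$. In local coordinates, it consists of
\begin{itemize}
\item an anchor on the segment from $(0,0)$ to $(0.01,0)$;
\item the \emph{input} $a=(-1,0)$ and the points $b=(1,0)$ and $c^\pm=(2.75,\pm1)$;
\item points $e_j=(x_j,0)$, where $4=x_0<\dots<x_\ell=L$ and $x_j+2<x_{j+1}\le2x_j$.
\end{itemize}
We call $e=e_\ell$ the \emph{head}. We can achieve $\ell=\OO(\log L)$: for $L>6$, halve $L$ until a value $y\in(6,12]$ is reached, and insert $y/2+2$ if $y>8$. A \emph{choice relay} has $L=4$ and two further points $u^\pm=(1,\pm D)$, where $D=2.5125$. All other relays are \emph{plain}.

Relays are joined as parent and child. The input of an \emph{ordinary child} has distance $L+1$ from the head of the parent, and the child points away from this head. It lies straight ahead or, if the parent is plain with $L=4$, possibly to the left or right. A choice relay also has two \emph{side children}. Their inputs are at $(1,\pm6)$, and they point away from the axis. So the input of a side child has distance $D+0.975$ from $u^+$ or $u^-$.

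In a solution, $a$ and $b$ are adjacent to the whole anchor, since $1.01\le2\rmin$. We call their cluster the \emph{cluster of the relay}. The anchors in our instance are more than $2$ apart, so different relays have different clusters. A relay is \emph{pressed} if $r(a)\le0.975$.

\begin{lemma}\label{lem:press}
In a solution, the head of a pressed relay lies in the cluster of the relay and has radius greater than $L$. All ordinary children are pressed. For a pressed choice relay, at least one side child is pressed as well.
\end{lemma}
\begin{proof}
Since $a$ and $b$ are adjacent, $r(b)\ge1.025$. The points $c^+,c^-,e_0$ share a cluster because $\|c^\pm-e_0\|<1.8$. So one of $c^\pm$ has radius at least $1$. As $\|b-c^\pm\|=\sqrt{65}/4<2.025$, it is adjacent to $b$. Hence $e_0$ lies in the cluster of the relay.

If $e_j$ lies in this cluster, then it is adjacent to $a$, so $r(e_j)\ge x_j+0.025$. Its disk then contains $e_{j+1}$. By induction, the head lies in the cluster and $r(e)\ge L+0.025$. The input of an ordinary child lies in another cluster, so its radius is less than $0.975$.

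In a choice relay, the disk of $e_0$ contains $u^+$ and $u^-$, because $\|u^\pm-e_0\|<4$. So these two points are adjacent, and one of them has radius at least $D$. The side child next to it is pressed.
\end{proof}

In the intended solution, each relay is in one of two states. \emph{At rest}, all its radii are $1$, and it induces a cluster graph. The clusters are the anchor together with $a$ and $b$, the triangle $c^+c^-e_0$, and single points.

In the \emph{active} state with \emph{signal} $s\in[0.06,0.07]$, the anchor is unscaled and
\[
r(a)=1-s,\qquad r(b)=1+s,\qquad r(c^\pm)=3,\qquad r(e_j)=x_j+s .
\]
All these disks contain the point $(-s,0)$. In a choice relay, the point $u^\pm$ on the chosen side gets radius $D+0.03$, and the other one gets $D-0.03$. These two disks are tangent. They also meet all other disks of the relay, because $u^\pm$ is within distance $3.3$ of $a$, $b$, and the anchor, and within distance $4$ of $c^+$, $c^-$, and $e_0$. So an active relay is a clique.

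In both states, all disks of a relay lie in the half-plane $x\ge-1-r(a)$. For a plain relay, they also lie in its \emph{ball}, the disk of radius $L+2$ around the head.

\subsection{Combining the Gadgets}

Take the plan from \Cref{lem:plan}, let $W$ be its size, and stretch it by the factor $10^5$. We set $\rmax=10^6W$.

\subparagraph*{Nodes.}
At every fork we put a plain relay with $L=4$ whose head is on the node. At every choice we put a choice relay whose point $b$ is on the node. Both point in the direction of the incoming edge, and their disks stay within distance $8$ of the node. We place a further anchor on the segment from $(-1.97,0)$ to $(-1.96,0)$, behind the root.

\subparagraph*{Edges.}
A plain relay spans a \emph{piece} of length $2L+2$, from its input to the input of its straight child. Its head is the midpoint of the piece. We fill each edge with a chain of plain relays. The chain starts at the root or at the prescribed input position for a child of the node relay. It ends at the input of the next node relay or, at a conflict, at distance $2$ beyond the node.

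We use $100$ pieces of length $10$ at both ends of the chain. From there towards the middle, the piece at distance $x$ from the end has length $\lfloor x/20\rfloor$, and a leftover is merged into the last piece. This gives $\OO(\log W)$ relays per edge. The ball of a relay with head $z$ has radius at most $\max(6,d(z)/10)$. The heads on an edge that are nearest to a node have the following distances from it:
\begin{itemize}
\item $10$ at a fork;
\item $7$ (incoming edge), $11$ (side edges), and $13$ (straight edge) at a choice;
\item $3$ at a conflict, where the two last relays face each other and form a \emph{conflict pair}.
\end{itemize}

\subparagraph*{Budget.}
An edge and the relay at its end contain $\OO(\log^2W)$ points outside anchors. We let $k$ be the maximum of this number over all edges, multiplied by the bound on the length of a run from \Cref{lem:plan}. This also fixes the size of the anchors.

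\begin{lemma}\label{lem:apart}
Let every relay be active or at rest. Then the disks of two relays are disjoint, unless the relays are parent and child or form a conflict pair.
\end{lemma}
\begin{proof}
A ball extends by $1$ beyond either end of its piece. This settles relays on the same edge.

Let two relays on different edges have heads $z,z'$, and put $\mu=\max(d(z),d(z'))$. As the plan is roomy, $\|z-z'\|\ge\mu$. The radii of the balls sum to at most $\max(12,\mu/5)$, so we are done if $\mu>12$. Otherwise, both balls have radius $6$, and we may assume that both heads are next to the same node. Unless they form a conflict pair, their distance is at least $\sqrt{7^2+11^2}>12$.

Finally, node relays are far from each other. A head $z$ on an edge has distance at least $\max(17,d(z))$ from a fork or choice, unless its relay is the parent or a child of the node relay. This exceeds $8+\max(6,d(z)/10)$.
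\end{proof}

\begin{theorem}\label{thm:nokernel}
Unless $\collapse$, \Cluster has no polynomial kernel and no polynomial compression with respect to $k$. This holds even for $\rmin=0.9$ and for the parameter $k+\beta$, where $\beta$ is the largest bit length of a number in the input.
\end{theorem}
\begin{proof}
The construction takes polynomial time. The budget $k$ and the bit length $\beta=\OO(\log W+\log k)$ are polynomial in $\nu+\log t$. We show that the plan has a good run if and only if the instance has a solution. By \Cref{lem:plan}, we then have an OR-cross-composition.

\proofsubparagraph*{($\Rightarrow$)}
Given a good run, we activate the relays on its edges and at the ends of these edges, with the sides chosen as in the run. All other relays are at rest. We let the signals increase strictly from parent to child within $[0.06,0.07]$. At most $k$ disks are scaled, and each relay induces a cluster graph. It remains to exclude edges in the cases that \Cref{lem:apart} leaves open, and at the anchor behind the root.

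If a parent is at rest, then so are its children, and all distances between them exceed $2$. Let the parent be active with signal $s$. In the direction of an ordinary child, its disks reach at most $L+s$ beyond its head. The child is active with a signal $s'>s$, and its disks begin at distance $L+s'$. On the chosen side of a choice relay, the parent reaches $|y|=2D+0.03=5.055$, and the child begins at $|y|\ge5.06$. On the other side, the parent reaches $|y|=4.995$, and the child is at rest and begins at $|y|=5$.

In a conflict pair, the heads have distance $6$ and at most one relay is active. The two relays reach at most $4.07$ and $1$ beyond their heads, so they are disjoint. Finally, the disks of the anchor behind the root lie in $x\le-0.96$. The first relay lies in $x\ge-0.94$, and all other relays lie in $x>0$ by roominess.

\proofsubparagraph*{($\Leftarrow$)}
Consider a solution. An unscaled point of the anchor behind the root is not in the cluster of the first relay. So the input of this relay has radius less than $0.97$, and the relay is pressed. By \Cref{lem:press}, there is a run all of whose relays are pressed. If both relays of a conflict pair were pressed, then their heads would have radii greater than $4$ at distance $6$. They would be adjacent although they lie in different clusters. Hence the run is good.
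\end{proof}

\section{Few Points Suffice for Bounded Radii}

We complement \Cref{thm:nokernel} with a partial kernel in the sense of Fomin et al.~\cite{FGISZ}: it bounds the number of points but leaves their coordinates unchanged. The idea is that the clusters are fixed in dense regions. There, a change of radius spreads along shortest paths, and the budget limits how far it gets.

\begin{theorem}\label{thm:partial}
Let $R=\max(1,\rmax)$ and $k\ge1$. In polynomial time, we can compute a set $\cS'\subseteq\cS$ of $\OO(k^8R^4)$ points that has a solution if and only if $\cS$ has one.
\end{theorem}
\begin{proof}
Solutions restrict to subsets, so we only need to lift solutions from $\cS'$ to $\cS$. Compute a maximal family of vertex-disjoint induced $P_3$s in $G$. If it has more than $k$ members, output $k+1$ of them. Otherwise, let $P$ be their vertex set. Then $|P|\le3k$, and $G-P$ is a cluster graph.

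\proofsubparagraph*{Step 1: Distant points.}
Delete all points at distance more than $4R(k+1)$ from $P$. Consider a solution for the remaining points. For some $j\in\{0,\dots,k\}$, it scales no point whose distance from $P$ lies in $(4Rj,4R(j+1)]$. Give radius $1$ to all points beyond this ring, including the deleted ones. An induced $P_3$ has diameter at most $4R$, so it cannot have vertices on both sides of the ring. It would thus occur in the given solution or in $G-P$, and neither is possible. From now on, $\cS$ denotes the remaining points.

\proofsubparagraph*{Step 2: Blocks.}
Partition $\cS\setminus P$ into groups by repeatedly picking a point and removing all points within distance $1/2$ of it. By an area bound, there are $\OO(k^3R^2)$ groups. Let $Y$ be the union of the groups with more than $k$ points, and let $X=\cS\setminus Y$. Then $|X|=\OO(k^4R^2)$. We call the $\OO(k^3R^2)$ clusters of $G[Y]$ \emph{blocks}. We put $X$ and $k+1$ points of every group in $Y$ into $\cS'$.

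In a solution $r'$ for $\cS'$, each $y\in Y\cap\cS'$ is equal or adjacent to an unscaled point of its group. Hence two such points are adjacent if and only if they lie in the same block. Each $p\in X$ therefore has a set $K_p$, which is a block or empty, such that its neighbors in $Y\cap\cS'$ are $K_p\cap\cS'$. To lift $r'$, it suffices to keep it on $X$ and to choose radii on $Y$, scaling no new point, such that
\begin{quote}
$(\ast)$\quad the clusters on $Y$ are the blocks, and the neighbors of each $p\in X$ in $Y$ are $K_p$.
\end{quote}

\proofsubparagraph*{Step 3: Shortest paths.}
Give every point $p$ two \emph{literals} with values $v(p^+)=r(p)-1$ and $v(p^-)=1-r(p)$. We write $\bar\ell$ for the opposite of a literal $\ell$. An arc $\ell\to m$ of length $c$ stands for the inequality $v(m)\ge v(\ell)-c$. For points $p,y$ at distance $d$, adjacency is expressed by an arc $p^-\to y^+$ of length $2-d$. Non-adjacency is expressed by an arc $p^+\to y^-$ of length $d-2-\eps$, where $\eps>0$ is infinitesimal.

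For all ordered pairs of distinct points of $Y$, we insert the arc required by $(\ast)$. These arcs have nonnegative length. For each $p\in X$ and each $K$ that is a block or empty, we add two \emph{sources}: a copy of $p^-$ with the adjacency arcs to $K$, and a copy of $p^+$ with the non-adjacency arcs to $Y\setminus K$. From each source, we run Dijkstra's algorithm until $k+1$ literals of $Y$ are settled or no more are reachable. Let $M$ be the set of all points with a settled literal. We add $M$ to $\cS'$. For each $y\in M$, we also add a furthest point of its block and a closest point of $Y$ outside its block. In total, $|\cS'|=\OO(k^8R^4)$.

\proofsubparagraph*{Lifting a solution.}
Let $r'$ be a solution for $\cS'$, with values $v'$. Fix a real $\eps>0$ that is smaller than the gap of every non-edge of $G(\cS',r')$ and of $G[Y]$, and so small that all comparisons above keep their outcome. Discard the sources with $K\ne K_p$. For a literal $\ell$ of $Y$, define its \emph{demand}
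\[
f(\ell)=\max\Bigl(0,\ \max_{\text{source }s}\bigl(v'(s)-\operatorname{dist}(s,\ell)\bigr)\Bigr).
\]
If $\ell$ was settled from $s$, then a shortest path to it stays within $\cS'$, so $v'(\ell)\ge v'(s)-\operatorname{dist}(s,\ell)$. At most $k$ literals have a positive value under $v'$. Thus every $\ell$ with $v'(s)>\operatorname{dist}(s,\ell)$ was settled from $s$. It follows that if $f(\ell)>0$, then the point of $\ell$ is in $M$ and $v'(\ell)\ge f(\ell)$. In particular, $f(\ell)$ and $f(\bar\ell)$ are never both positive.

Suppose first that $\rmin\le1\le\rmax$. Put $r(y)=1+f(y^+)-f(y^-)$ on $Y$. This radius is $1$ or lies between $1$ and $r'(y)$, so it is allowed. For a source $s$, write $f(s)=v(s)=v'(s)$. Consider an arc $\ell\to m$ of length $c$.
\begin{itemize}
\item If $f(\bar m)=0$, then $v(m)=f(m)\ge f(\ell)-c\ge v(\ell)-c$.
\item If $f(\bar m)>0$, and $\ell$ is a source or $f(\ell)>0$, then both points lie in $\cS'$, and $v(m)\ge v'(m)\ge v'(\ell)-c\ge v(\ell)-c$.
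\item Otherwise, the first case applies to the arc $\bar m\to\bar\ell$, which expresses the same inequality.
\end{itemize}
Hence $(\ast)$ holds.

Now suppose that $\rmin>1$ or $\rmax<1$. Put $r=r'$ on $M$ and $r=1$ on $Y\setminus M$. A pair of $p\in X$ and $y\in Y\setminus M$ satisfies $(\ast)$ because $f(y^+)=f(y^-)=0$. Only pairs of $y\in M$ and $y'\in Y\setminus M$ remain to be checked. If $\rmin>1$, then no disk shrinks, so the blocks remain cliques. For $y'$ in another block, the closest outside point $y''\in\cS'$ gives
\[
r'(y)+1\le r'(y)+r'(y'')<\|y-y''\|\le\|y-y'\|.
\]
If $\rmax<1$, then no disk grows, so different blocks remain non-adjacent. For $y'$ in the block of $y$, the furthest point $y''\in\cS'$ of this block gives $r'(y)+1\ge r'(y)+r'(y'')\ge\|y-y''\|\ge\|y-y'\|$.
\end{proof}

\section{Concluding Remarks}

We showed that \Cluster is single-exponential in $k$, that this is optimal for every fixed nondegenerate rational interval unless \textsc{Subset Sum} is subexponential, and that the problem has no polynomial kernel unless $\collapse$. We did not optimize the base of the exponential, which is large. Two questions remain open.

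\subparagraph*{A Single Radius.}
\Cref{thm:main} covers the case $\rmin=\rmax\ne1$, but \Cref{thm:partition} does not, since it stores numbers in the radii. We do not know the optimal running time in this case. It could be subexponential.

\subparagraph*{Encoding Length.}
\Cref{thm:partial} works on a Real RAM and does not shorten the coordinates. Whether bounded radii allow a polynomial kernel in the Turing model is open. So is membership in $\mathsf{NP}$, which was asked in~\cite{DS}. For both questions, our methods run into the comparison of sums of square roots.

\end{document}
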